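\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\scount}[1]{\mathbf{c}_{S^2}(#1)}
\newcommand{\Xbar}{\overline{X}}
\DeclareMathOperator{\crr}{cr}

\title{An elementary proof of the calligraph formula on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Gallet, Grasegger, Lubbes, and Schicho proved that, if a minimally rigid graph is split into two calligraphs, then its number of complex realizations on the sphere is a fixed bilinear function of two triples of integers, one for each calligraph.
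  Their proof takes place in the Chow rings of moduli spaces of stable rational curves.
  We give a short proof that only intersects two curves on a surface.
  The key step is to show that the curve traced by a calligraph with $n$ vertices has no base points on this surface.
  A base point would force $2n-5$ algebraically independent edge lengths into a field generated by $2n-6$ elements.
\end{abstract}

\section{Introduction}
\label{introduction}

Prescribe a length for every edge of a graph, and try to place the vertices on a sphere so that all these lengths are attained.
If the graph~$G$ is \emph{minimally rigid} and the lengths are algebraically independent, then there are finitely many complex solutions up to rotations.
Their number is denoted by~$\scount{G}$.
This number and its planar counterpart have been studied, among other places, in \cite{CGGKLS, JO, GGS, DG}.
One way to compute it is to cut~$G$ into two \emph{calligraphs}, which are graphs with one degree of freedom.
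The main theorem of~\cite{GGLS} assigns three integers to each calligraph and expresses~$\scount{G}$ through the two triples.

\minisec{Our result}
We give a new proof of that theorem (Theorem~\ref{theorem:main} below).
It uses generic smoothness, the smooth completion of a curve, and intersection numbers on the blowup of $\p^1\times\p^1$ at four points.
It relies on no earlier result about realization counts.

\minisec{Previous work}
Calligraphs were introduced by Grasegger, El Hilany, and Lubbes~\cite{GEL}, who proved the corresponding formula in the plane; see~\cite{DNS} for a recent application.
When an edge of a calligraph is pinned, a distinguished vertex traces a \emph{coupler curve}, and the realizations of~$G$ come from the intersections of two such curves.
The difficulty lies in finding the \emph{base points}, through which the coupler curve passes for all edge lengths.
In~\cite{GEL} they are found by following the edge equations through a sequence of symbolic modifications.

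For the sphere, the only proof we know is that of Gallet, Grasegger, Lubbes, and Schicho~\cite{GGLS}.
It starts from the result of~\cite{GGS} that $\scount{G}$ is an intersection number on the moduli space~$\overline{\mathcal{M}}_{0,2n}$, where $n$ is the number of vertices.
A comparison with a fiber product of moduli spaces moves the computation to~$\overline{\mathcal{M}}_{0,6}$.
The Segre cubic is then used to recognize a surface in this threefold as a blowup of $\p^1\times\p^1$.
Finally, the triples of three basic calligraphs are found by computer algebra and by a study of boundary divisors.

\minisec{The technique}
We keep three ideas from these papers: coupler curves and their base points from~\cite{GEL}, spherical distances as cross-ratios from~\cite{GGS}, and the blown-up surface with its divisor classes from~\cite{GGLS}.
Here the surface is obtained directly from the sphere.
Our contribution is a direct argument that it contains no base points, which replaces all the steps above that involve moduli spaces.

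Follow a motion of a calligraph with $n$ vertices towards a limit, possibly a degenerate one.
Each vertex is a pair of points of~$\p^1$, and we record the limits of all cross-ratios of these points.
If the distinguished vertex tends to a prescribed point of the surface, then the limits involving only this vertex and the two pinned ones are prescribed too.
Each of the other $2n-6$ points of~$\p^1$ brings at most one new parameter.
But the limits include $2n-5$ independent edge lengths, which is one too many.

\minisec{Structure of the paper}
Section~\ref{calligraphs} gives the definitions and states the theorem.
Section~\ref{curves} constructs the coupler curves and the surface that contains them.
Section~\ref{basepoints} shows that there are no base points.
Section~\ref{classes} defines the triples and proves the theorem.
Section~\ref{recursion} checks that they are the triples computed by the recursion of~\cite{GGLS}.

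\section{Minimally rigid graphs and calligraphs}
\label{calligraphs}

Let $\langle\cdot,\cdot\rangle$ be the standard bilinear form on~$\C^3$.
We consider the complex sphere and measure lengths on it by a quarter of the squared chordal distance:
\[
  S := \{ p\in\C^3 \mid \langle p,p\rangle = 1\}\,, \qquad
  \delta(p,q) := \tfrac12\bigl(1-\langle p,q\rangle\bigr)\,.
\]
A \emph{realization} of a graph $G=(V,E)$ with \emph{edge lengths} $(\lambda_e)_{e\in E}$ is a map $\rho\colon V\to S$ such that $\delta(\rho(u),\rho(v))=\lambda_{uv}$ for all $\{u,v\}\in E$.

If $|E|=2|V|-3$, we write $\scount{G}$ for the number of $\mathrm{SO}_3(\C)$-orbits of realizations with edge lengths that are algebraically independent over~$\Q$.
Any two algebraically independent tuples of the same size differ by a field automorphism of~$\C$, so the choice of lengths does not matter; in particular, they may be real.
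Such a graph is \emph{minimally rigid} if $\scount{G}$ is finite and nonzero.
This agrees with the usual notion in the plane; see \cite[Theorem~2.5]{DG}.

\begin{definition}
  A \emph{calligraph} is a graph $H=(V,E)$ with $0,1,2\in V$, $\{1,2\}\in E$, and $|E|=2|V|-4$, which becomes rigid on adding one of the edges $\{0,1\}$, $\{0,2\}$.
  A \emph{calligraphic split} of~$G$ is a pair $(G_1,G_2)$ of calligraphs with union~$G$, whose only common vertices are $0,1,2$ and whose only common edge is~$\{1,2\}$.
\end{definition}

The rigidity condition in this definition plays no role in the proof.

\begin{definition}
  The \emph{basic calligraphs} $L$, $R$, and $C_v$, where $v\notin\{0,1,2\}$, consist of the edge $\{1,2\}$ and the following further edges:
  \[
    L\colon\ \{0,1\}\,; \qquad
    R\colon\ \{0,2\}\,; \qquad
    C_v\colon\ \{0,v\},\ \{1,v\},\ \{2,v\}\,.
  \]
\end{definition}

\begin{theorem}[{\cite[Theorem~2.6]{GGLS}}]
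  \label{theorem:main}
  One can assign to each calligraph~$H$ a triple $[H]\in\Z^3$ with the following properties.
  If $(G_1,G_2)$ is a calligraphic split of a minimally rigid graph~$G$ and $[G_i]=(a_i,b_i,c_i)$, then
  \[
    \scount{G} = [G_1]\cdot[G_2] := 2(a_1a_2-b_1b_2-c_1c_2)\,.
  \]
  Moreover, $[L]=(1,1,0)$, $[R]=(1,0,1)$, and $[C_v]=(2,0,0)$.
\end{theorem}

\section{Coupler curves on a blowup of the sphere}
\label{curves}

In this section we attach to each calligraph a curve together with a map to a fixed surface.
We first choose coordinates.
The map
\[
  (x,y)\longmapsto \frac{1}{x-y}\bigl(1-xy,\ \mathrm{i}(1+xy),\ x+y\bigr)
\]
is the Segre embedding up to a linear change of coordinates.
It identifies $S$ with the complement of the diagonal in $\p^1\times\p^1$, and we use $(x,y)$ as coordinates on~$S$ from now on.
Expanding the scalar product of $p=(x,y)$ and $p'=(x',y')$ gives
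\begin{equation}
  \label{equation:distance}
  \delta(p,p') = \frac{(x-x')(y-y')}{(x-y)(x'-y')} = \crr(x,y',x',y)\,,
\end{equation}
where
\[
  \crr(z_1,z_2,z_3,z_4) := \frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}
\]
is the cross-ratio.
It is a $\mathrm{PGL}_2$-invariant morphism to~$\p^1$, defined over~$\Q$, on the set of quadruples in which no three points coincide.
Its value is $0$, $1$, or~$\infty$ exactly when two of the points coincide.

Next we remove the rotations.
Let $G=(V,E)$ be a graph containing the edge~$\{1,2\}$, with algebraically independent edge lengths.
Choose $\mu\in\C$ with $-(1-\mu)^2/(4\mu)=\lambda_{12}$ and set
\[
  p_1 := (1,-1)\,, \qquad p_2 := (\mu,-\mu)\,, \qquad A := \{1,-1,\mu,-\mu\}\,.
\]
Then $\delta(p_1,p_2)=\lambda_{12}$.
We write $\lambda$ for the tuple of all the other edge lengths, so $(\mu,\lambda)$ is algebraically independent.
If $p,q\in S$ satisfy $\delta(p,q)=\lambda_{12}$, then $p$, $q$, and their cross product form a basis of~$\C^3$, whose Gram matrix and determinant depend only on~$\lambda_{12}$.
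So exactly one rotation takes $(p,q)$ to $(p_1,p_2)$.
Hence realizations up to rotations correspond to \emph{pinned} realizations, those with $\rho(1)=p_1$ and $\rho(2)=p_2$.

The pinned realizations form the fiber over~$\lambda$ of the edge length map
\[
  \Phi_G\colon S^{V\setminus\{1,2\}}\longrightarrow \C^{E\setminus\{\{1,2\}\}}\,.
\]
This map is defined over~$\Q(\mu)$.
By generic smoothness \cite[III.10.7]{Har}, its critical values lie in a proper closed subset defined over~$\Q(\mu)$.
Therefore \emph{$\lambda$ is a regular value of~$\Phi_G$}.

The surface we need is the blowup~$Y$ of $\p^1\times\p^1$ at the four points $(w,w)$ with $w\in A$.
These points lie on the diagonal, so $S$ is an open subset of~$Y$.
Let $E_w$ be the exceptional curve over $(w,w)$; it has the coordinate $(x-w)/(y-w)$.
Let $F_1$ and $F_2$ be the pullbacks of the classes of the two rulings.
Then $F_1$, $F_2$, and the $E_w$ are a basis of $\operatorname{Pic}(Y)$, and the only nonzero products among them are
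\begin{equation}
  \label{equation:products}
  F_1\cdot F_2 = 1\,, \qquad E_w\cdot E_w=-1\,;
\end{equation}
see \cite[V.1.4.3, V.3.2]{Har}.

Now let $H$ be a calligraph with $n$ vertices.
The map $\Phi_H$ goes from dimension $2n-4$ to dimension $2n-5$, so $X:=\Phi_H^{-1}(\lambda)$ is a smooth curve.
We allow it to be disconnected or empty.
Let $\Xbar$ be its smooth projective completion.
For each vertex~$v$, the coordinates of~$\rho(v)$ extend to morphisms $x_v,y_v\colon\Xbar\to\p^1$.
Likewise, the position of the vertex~$0$ extends to a morphism
\[
  f\colon \Xbar\longrightarrow Y\,.
\]

\begin{definition}
  The \emph{coupler curve} of~$H$ is the divisor $D:=f_*[\Xbar]$ on~$Y$.
  Thus the image of each component of~$\Xbar$ is counted with the degree of~$f$ on that component, and contracted components do not contribute.
\end{definition}

\section{Absence of base points}
\label{basepoints}

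This section proves that a coupler curve avoids every point of~$Y$ that is chosen independently of the edge lengths.
Let $k\subset\C$ be a subfield containing~$\mu$.
A point of~$Y$ is \emph{$k$-rational} if its coordinates $x,y$ lie in $\p^1(k)$ and, in case it belongs to some~$E_w$, so does its coordinate on~$E_w$.

\begin{proposition}
  \label{proposition:basepoints}
  If $\lambda$ is algebraically independent over~$k$, then $f(\Xbar)$ contains no $k$-rational point.
\end{proposition}

We prepare the proof with two lemmas on limits.
Let $K:=\C(\!(t)\!)$ be the field of Laurent series.
For $z\in\p^1(K)$, we write $\lim z\in\p^1(\C)$ for its value at $t=0$.

\begin{lemma}
  \label{lemma:limits}
  Let $z_1,z_2,z_3,z_4\in\p^1(K)$ be distinct.
  \begin{enumerate}
    \item[(a)] If no three of them have the same limit, then the limit of their cross-ratio is the cross-ratio of their limits.
    \item[(b)] If $z_1,z_2,z_3$ have a common limit~$w$, then $\lim\crr(z_1,z_2,z_3,z_4)$ is the same for all $z_4$ with $\lim z_4\neq w$.
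    For $w\neq\infty$, it equals $\lim\,(z_1-z_3)/(z_2-z_3)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part~(a) holds because the cross-ratio is a morphism near the quadruple of limits.
  For~(b), we may assume $w\neq\infty$, after applying $z\mapsto 1/z$ if necessary.
  Then
  \[
    \crr(z_1,z_2,z_3,z_4) = \frac{z_1-z_3}{z_2-z_3}\left(1+\frac{z_2-z_1}{z_1-z_4}\right),
  \]
  and the second factor has limit~$1$.
\end{proof}

\begin{definition}
  A subfield $k\subset\C$ \emph{controls} a finite set $Z\subset\p^1(K)$ if the cross-ratio of any four distinct points of~$Z$ has its limit in~$\p^1(k)$.
\end{definition}

Reordering four points changes their cross-ratio by an element of $\mathrm{PGL}_2(\Q)$, so it suffices to check one ordering of each quadruple.

The next lemma is an elementary form of a known fact: limits of cross-ratios are coordinates on~$\overline{\mathcal{M}}_{0,n}$ \cite{GHP}, and forgetting one point is a map with one-dimensional fibers~\cite{Knu}.
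It takes over the role that flatness of the forgetful maps has in~\cite{GGLS}.

\begin{lemma}
  \label{lemma:onepoint}
  If $k$ controls~$Z$ and $z\in\p^1(K)$, then $k(\gamma)$ controls $Z\cup\{z\}$ for some $\gamma\in\C$.
\end{lemma}
\begin{proof}
  If $k$ controls $Z\cup\{z\}$, we are done.
  Otherwise, the cross-ratio of $z$ and some three points of~$Z$ has a limit $\gamma\notin\p^1(k)$.
  Move these three points to $1,0,\infty$ by an element of $\mathrm{PGL}_2(K)$; this changes no cross-ratio.
  Since $\crr(u,1,0,\infty)=u$, we now have $\lim z=\gamma$, while every point of~$Z$ has its limit in~$\p^1(k)$.

  Let $z_1,z_2,z_3\in Z$ be distinct.
  If their limits are not all equal, then $\lim\crr(z_1,z_2,z_3,z)$ lies in $\p^1(k(\gamma))$ by Lemma~\ref{lemma:limits}(a).
  If they have a common limit~$w$, then Lemma~\ref{lemma:limits}(b) lets us replace $z$ by one of the points $0,\infty\in Z$ that differs from~$w$.
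  So in this case $\lim\crr(z_1,z_2,z_3,z)$ lies in~$\p^1(k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:basepoints}]
  Suppose that $f(\xi)$ is $k$-rational for some $\xi\in\Xbar$.
  Expand all $x_v$ and $y_v$ in a local parameter~$t$ at~$\xi$, so that they become points of~$\p^1(K)$.
  The vertices $1$ and $2$ give the four constants in~$A$.

  We claim that $k$ controls $A\cup\{x_0,y_0\}$.
  All points of this set have their limits in~$\p^1(k)$, so Lemma~\ref{lemma:limits}(a) settles the quadruples in which no three limits agree.
  Any other quadruple consists of $x_0$, $y_0$, and two points $w,w'\in A$, where $\lim x_0=\lim y_0=w$.
  By Lemma~\ref{lemma:limits}(b), the limit of $\crr(x_0,y_0,w,w')$ is that of $(x_0-w)/(y_0-w)$.
  This is the coordinate of $f(\xi)$ on~$E_w$, so it lies in~$\p^1(k)$.
  The claim follows.

  Now add the points $x_v$ and $y_v$ of the other $n-3$ vertices, one at a time.
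  By Lemma~\ref{lemma:onepoint}, the set of all $x_v$ and $y_v$ is controlled by a field
  \[
    k' = k(\gamma_1,\dotsc,\gamma_{2n-6})\,.
  \]
  For each edge $\{u,v\}\neq\{1,2\}$, Equation~\eqref{equation:distance} shows that $\crr(x_u,y_v,x_v,y_u)$ is the constant~$\lambda_{uv}$.
  As $\lambda_{uv}\notin\{0,1,\infty\}$, the four points are distinct, and hence $\lambda_{uv}\in k'$.
  So $k'$ contains $2n-5$ elements that are algebraically independent over~$k$, which is impossible.
\end{proof}

\section{Classes of calligraphs}
\label{classes}

We can now define the triple of a calligraph and prove Theorem~\ref{theorem:main}.

Consider the involution $\iota(x,y):=(-y,-x)$.
It fixes $p_1$ and~$p_2$, and it preserves~$\delta$ by Equation~\eqref{equation:distance}; it is the reflection in the plane spanned by $p_1$ and~$p_2$.
Applying it to all vertices gives an automorphism of~$X$, and hence of~$\Xbar$.
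It also lifts to~$Y$, where it exchanges $F_1$ with~$F_2$ and $E_w$ with~$E_{-w}$.
The map~$f$ commutes with these two actions, so the coupler curve is invariant.
Its class therefore has the form
\begin{equation}
  \label{equation:class}
  D \sim a(F_1+F_2) - b(E_1+E_{-1}) - c(E_\mu+E_{-\mu})\,, \qquad a,b,c\in\Z\,.
\end{equation}
These integers do not depend on the algebraically independent tuple $(\mu,\lambda)$.
Indeed, an automorphism of~$\C$ that takes one such tuple to another carries the whole construction along and preserves intersection numbers.

\begin{definition}
  The \emph{$S^2$-class} of a calligraph~$H$ is the triple $[H]:=(a,b,c)$ in Equation~\eqref{equation:class}.
\end{definition}

\begin{proposition}
  \label{proposition:product}
  If $(G_1,G_2)$ is a calligraphic split of a graph~$G$, then $\scount{G}=[G_1]\cdot[G_2]$.
\end{proposition}
\begin{proof}
  Counting vertices and edges shows that $G=(V,E)$ has $|E|=2|V|-3$.
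  Choose algebraically independent lengths for~$G$ and write $\lambda=(\lambda^{(1)},\lambda^{(2)})$, where $\lambda^{(i)}$ belongs to~$G_i$.
  Let $X_i$, $f_i$, and $D_i$ be the objects attached to~$G_i$ in Section~\ref{curves}.
  By Equations~\eqref{equation:products} and~\eqref{equation:class}, we have $D_1\cdot D_2=[G_1]\cdot[G_2]$.
  We compute $D_1\cdot D_2$ a second time, from the set
  \[
    P := \bigl\{(\xi_1,\xi_2)\in\Xbar_1\times\Xbar_2 \bigm| f_1(\xi_1)=f_2(\xi_2)\bigr\}\,.
  \]

  \emph{The set $P$ is contained in $X_1\times X_2$.}
  Let $k$ be the algebraic closure of $\Q(\mu,\lambda^{(1)})$ in~$\C$.
  The curve~$X_1$, its completion, and $f_1$ are defined over~$k$.
  As $k$ is algebraically closed, the finitely many points of $\Xbar_1\setminus X_1$ are $k$-rational, and so are their images in~$Y$.
  Since $\lambda^{(2)}$ is algebraically independent over~$k$, Proposition~\ref{proposition:basepoints} shows that $f_2(\Xbar_2)$ avoids these images.
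  The same holds with the indices exchanged.

  Thus the elements of~$P$ are the pairs of pinned realizations of $G_1$ and~$G_2$ that agree at the vertex~$0$.
  These are exactly the pinned realizations of~$G$, so $|P|=\scount{G}$.

  \emph{The maps $f_1$ and $f_2$ are transversal.}
  At a point $(\xi_1,\xi_2)\in P$, the kernel of $d\Phi_G$ is
  \[
    \bigl\{(\eta_1,\eta_2)\in T_{\xi_1}X_1\oplus T_{\xi_2}X_2 \bigm| df_1(\eta_1)=df_2(\eta_2)\bigr\}\,.
  \]
  This kernel is zero, because $\lambda$ is a regular value and the source and target of~$\Phi_G$ have the same dimension.
  So $df_1$ and $df_2$ are injective and have distinct images.

  It follows that $P$ is finite, and that each of its elements is a transversal crossing of a smooth branch of~$D_1$ with a smooth branch of~$D_2$.
  Each crossing contributes~$1$ to the intersection number, so $D_1\cdot D_2=|P|$.
\end{proof}

\begin{proposition}
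  \label{proposition:basic}
  We have $[L]=(1,1,0)$, $[R]=(1,0,1)$, and $[C_v]=(2,0,0)$.
\end{proposition}
\begin{proof}
  By Equation~\eqref{equation:distance}, the circle $\{p\mid\delta(p,q)=r\}$ with center $q=(x',y')$ and $r\neq0,1$ has the equation
  \[
    (x-x')(y-y') - r\,(x-y)(x'-y') = 0\,,
  \]
  of bidegree $(1,1)$.
  On the diagonal, the left-hand side becomes $(x-x')(x-y')$, which has two simple zeros.
  So the closure of the circle meets the diagonal only at $(x',x')$ and $(y',y')$, and is smooth there.
  The class of its strict transform in~$Y$ is therefore
  \[
    F_1+F_2-\sum_{w\in A\cap\{x',y'\}}E_w\,.
  \]
  For $L$ and~$R$, the curve~$X$ is a circle with center $p_1=(1,-1)$ and $p_2=(\mu,-\mu)$, respectively, and $f$ restricts to its inclusion.
  This gives the first two classes.

  In $C_v$, the vertex~$v$ forms a triangle with $1$ and~$2$, so it has $[L]\cdot[R]=2$ positions by Proposition~\ref{proposition:product}.
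  Neither position has a coordinate in~$A$, because the cross-ratios $\lambda_{1v}$ and $\lambda_{2v}$ differ from $0$, $1$, and~$\infty$.
  The curve~$X$ is the disjoint union of two circles centered at these positions, and hence $D\sim2(F_1+F_2)$.
\end{proof}

Propositions~\ref{proposition:product} and~\ref{proposition:basic} together prove Theorem~\ref{theorem:main}.

\section{The recursion}
\label{recursion}

Proposition~\ref{proposition:product} does not assume that $G$ is minimally rigid.
It shows that $\scount{G}$ is finite for every graph with a calligraphic split, and hence zero if $G$ is not minimally rigid.
Its proof also applies when both calligraphs contain $\{0,1\}$ or both contain $\{0,2\}$, provided we keep the two copies of that edge and give them independent lengths; then there is no realization.

With this convention, a calligraph~$H$ with $[H]=(a,b,c)$ and $v$ not a vertex of~$H$ satisfies
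\[
  \scount{H\cup L}=2(a-b)\,, \qquad
  \scount{H\cup R}=2(a-c)\,, \qquad
  \scount{H\cup C_v}=4a\,.
\]
These equations determine~$[H]$, and they are the ones solved by the algorithm in \cite[Section~7]{GGLS}.
So the classes defined here agree with those of~\cite{GGLS}, and the argument above also supplies the identities on which that algorithm rests.

\end{document}
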